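\documentclass[11pt]{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\sL}{\mathcal{L}}
\newcommand{\sR}{\mathcal{R}}
\newcommand{\sT}{\mathcal{T}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\ep}{\epsilon}
\newcommand{\ga}{\gamma}
\newcommand{\indic}{\mathbf{1}}
\DeclareMathOperator*{\argmax}{arg\,max}
\DeclareMathOperator{\Capa}{Cap}

\title{Multiple maximizers of the KPZ fixed point: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Run the KPZ fixed point from an initial condition for which it almost surely has a maximum at all positive times. Dauvergne proved that the times with exactly two, three and four maximizers form sets of Hausdorff dimension $2/3$, $1/3$ and $0$, that the first two values are attained in every time interval, and that five maximizers never occur. We give a shorter proof of the full theorem. We treat the exceptional times as a typical level set of a H\"older-$1/3^-$ curve. The one further estimate needed on this curve comes from log-concavity of Gaussian measure, in place of the Fredholm determinant formula.
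\end{abstract}

\maketitle

\section{Introduction}

The KPZ fixed point is the Markov process that is expected to govern one-dimensional random growth on large scales. Matetski, Quastel, and Remenik \cite{MQR} constructed it as the scaling limit of tasep. It can also be driven by the directed landscape $\sL$ of Dauvergne, Ortmann, and Vir\'ag \cite{DOV}, see \cite{NQR}. Given an upper semicontinuous function $h_0:\R\to\R\cup\{-\infty\}$, not identically $-\infty$, the \textbf{KPZ fixed point} started from $h_0$ is
\begin{equation}\label{E:var}
\fh_t(y)=\fh_t(y;h_0)=\sup_{x\in\R}\; h_0(x)+\sL(x,0;y,t).
\end{equation}
This paper concerns the times at which $\fh_t$ has more than one highest point.

\subsection{Johansson's conjecture and its exceptional times}

Johansson \cite{Joh} conjectured that for the narrow wedge initial condition, $\fh_1$ almost surely has a single maximizer. Proofs were given in \cite{CH,FQR,Pim}. Uniqueness at each fixed time leaves room for failure at random times. To study these, assume that
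\begin{equation}\label{E:hyp}
\P(\fh_t \text{ attains a finite maximum for every } t>0)=1.
\end{equation}
Write $\sT_k(h_0)$ for the set of $t>0$ at which $\fh_t$ has exactly $k$ maximizers, and $\sT_{\ge k}(h_0)$ for the set at which it has at least $k$.

Corwin, Hammond, Hegde, and Matetski \cite{CHHM} introduced this problem. They showed that $\sT_{\ge2}(h_0)$ has Hausdorff dimension at most $2/3$ under a decay assumption on $h_0$, and conjectured a complete picture. (A lower bound claimed in an early version of \cite{CHHM} was later withdrawn.) Dauvergne then proved their conjectures.

\begin{theorem}[Dauvergne \cite{Dau}]\label{T:main}
If $h_0$ satisfies \eqref{E:hyp}, then the following hold almost surely.
\begin{enumerate}[label=\arabic*.]
\item Every interval $I=[a,b]$ with $0<a<b$ satisfies $\dim(\sT_2(h_0)\cap I)=2/3$ and $\dim(\sT_3(h_0)\cap I)=1/3$.
\item The set $\sT_4(h_0)$ has dimension $0$, and $\sT_{\ge5}(h_0)$ is empty.
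\end{enumerate}
\end{theorem}

We give a simpler proof of Theorem \ref{T:main}, which uses no result from \cite{Dau} or \cite{CHHM}. Like \cite{Dau}, we do not decide whether $\sT_4(h_0)$ is empty.

\subsection{Proof sketch}

Fix $k$ disjoint intervals. For each one, follow the greatest height that can be reached at time $t$ from the initial data in that interval. The differences between these heights trace a H\"older-$1/3^-$ curve $X$ in $\R^{k-1}$, and the $k$ intervals are tied exactly at the zeros of $X$. Adding a separate constant to the initial data on each interval translates $X$. For Brownian data this does not change null sets, so we may replace the level $0$ by a Lebesgue-typical level. The upper bounds then follow from H\"older continuity alone.

For the lower bounds we must show that $X_{t+s}-X_t$ does not concentrate on scales below $s^{1/3}$. In Brownian last passage percolation, the increment of each height is the supremum of a Gaussian process, so its distribution function is log-concave. Log-concavity turns a lower bound on this function at one point into an upper bound on the density to the right of that point, and the Tracy--Widom lower tail supplies the lower bound. An energy argument then gives the right dimension with positive probability, and a zero-one law raises the probability to one. Finally, the Baire category theorem lets us use \eqref{E:hyp} as it stands, without studying $\fh_t$ near spatial infinity.

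Several parts of the proof in \cite{Dau} are therefore not needed. There the density bound comes from trace norm estimates on a Fredholm determinant. It is doubly exponential and has to be offset by a law of the iterated logarithm, whereas ours is polynomial. The upper bounds there rest on a stationarity theorem for the Bessel initial condition and on estimates for near-minima of Bessel processes. Passing between initial conditions there requires uniform decay of $\fh_t$ and an absolute continuity theorem for the whole set of space-time maximizers.

\subsection{Some related work}

We keep four ideas from \cite{Dau}: changing the initial condition with the absolute continuity theorem of Sarkar and Vir\'ag \cite{SV}; proving a zero-one law for the scale-invariant Bessel initial condition; making competing maxima independent in a prelimiting model; and discarding irregular times before estimating an energy.

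The other tools are classical. Log-concavity for Gaussian suprema is due to Pr\'ekopa \cite{Pre} and Borell \cite{Bor}, and has long been used to study their densities, see \cite{HSD}. Baslingker, Krishnapur, and Madiman \cite{BKM} prove log-concavity of the Tracy--Widom laws, the Airy process, and some integrable passage times. We need only the weaker property that the distribution function is log-concave, but we need it for arbitrary initial data. Lemmas \ref{L:upper} and \ref{L:capacity} are versions of the standard arguments for typical level sets and slices, see \cite{Ber,Kah,Mat}. Pimentel \cite{Pim} also studies uniqueness of maximizers by adding a deterministic perturbation.

\subsection{Outline}

Section \ref{S:prelim} collects known results. Section \ref{S:gap} defines the curve $X$. Sections \ref{S:upper} and \ref{S:lower} contain the upper and lower bounds, apart from the anti-concentration estimate, which is proved in Section \ref{S:anti}.

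\section{Preliminaries}\label{S:prelim}

We write $\|\cdot\|$ for the supremum norm on $\R^d$ and $C$ for a finite random constant that may change from line to line. A function on a closed subset of $\R$ is viewed as an initial condition by setting it to $-\infty$ elsewhere. The sets of times whose dimensions we estimate are countable unions of random compact sets, so these dimensions are measurable.

\subsection{The directed landscape}

We recall some facts from \cite{DOV}. The directed landscape is a random continuous function of $(x,s;y,t)$, $s<t$, that obeys the metric composition law
\begin{equation}\label{E:comp}
\sL(x,s;y,t)=\max_{z\in\R}\;\sL(x,s;z,r)+\sL(z,r;y,t),\qquad s<r<t.
\end{equation}
Its restrictions to time intervals with disjoint interiors are independent. Its law is preserved by translations of space and time, and by the rescaling $q^{-1}\sL(q^2x,q^3s;q^2y,q^3t)$ for $q>0$. A \textbf{geodesic} from $(x,s)$ to $(y,t)$ is a continuous path $\pi$ between these points along which $\sL$ is additive. In particular, $z=\pi(r)$ attains the maximum in \eqref{E:comp}.

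The process $\sR(x,y)=\sL(x,0;y,1)+(x-y)^2$ is stationary in each variable, and $\sR(0,0)$ has the GUE Tracy--Widom law. Its lower tail satisfies (see \cite{BBD})
\begin{equation}\label{E:TW}
\log\P(\sR(0,0)<-m)\sim -m^3/12\qquad\text{as } m\to\infty.
\end{equation}
The next statement is a weakened form of two estimates in \cite{DOV}.

\begin{prop}[Corollary 10.7 and Proposition 1.6, \cite{DOV}]\label{P:DOV}
For $T>0$ and $\theta\in(0,1/4]$ there is a random $C$ such that for all $x,y\in\R$ and $0\le s<t\le T$,
\begin{equation}\label{E:shape}
\Big|\sL(x,s;y,t)+\frac{(x-y)^2}{t-s}\Big|\le C(t-s)^{1/3-\theta}(1+|x|+|y|)^{\theta}.
\end{equation}
The function $\sL$ is locally H\"older-$\beta$ for every $\beta<1/3$. Moreover, $|\sR(p)-\sR(q)|\le C_0\|p-q\|^{1/3}$ for $p,q\in[0,1]^2$, where $\E \exp(cC_0^{3/2})<\infty$ for some $c>0$.
\end{prop}

Define $\phi_{s,t}(x)=\max_y\sL(x,s;y,t)$, which exists by \eqref{E:shape}. Set $\phi_t=\phi_{0,t}$ and $\phi_0=0$.

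\begin{lemma}\label{L:local}
For $T,\theta$ as above there is a random $C$ such that the following hold whenever $0\le s<t\le T$.
\begin{enumerate}[label=(\roman*)]
\item For all $x$ we have $|\phi_{s,t}(x)|\le C(t-s)^{1/3-\theta}(1+|x|)^\theta$, and every maximizer $y$ of $\sL(x,s;\cdot,t)$ satisfies $|y-x|\le C(t-s)^{2/3-\theta}(1+|x|)^\theta$.
\item If $|x|,|y|\le T$, every geodesic from $(x,s)$ to $(y,t)$ stays within distance $|x-y|+C(t-s)^{2/3-\theta}$ of $x$.
\end{enumerate}
\end{lemma}

\begin{proof}
A maximizer $y$ does at least as well as $x$, so \eqref{E:shape} gives
\[
(y-x)^2\le C(t-s)^{4/3-\theta}(1+|x|+|y|)^\theta.
\]
This forces $|y|\le C(1+|x|)$, and (i) follows. If $(z,r)$ lies on a geodesic as in (ii), then applying \eqref{E:shape} to the three terms in \eqref{E:comp} gives $(z-x)^2\le (y-x)^2+C(t-s)^{4/3-\theta}(1+|z|)^\theta$. Hence $|z|\le C$, and (ii) follows.
\end{proof}

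By (i), the maximum defining $\phi_t(x)$ can locally be taken over a compact set. Therefore $(t,x)\mapsto\phi_t(x)$ is continuous on $[0,\infty)\times\R$, and locally H\"older-$\beta$ on $(0,\infty)\times\R$ for all $\beta<1/3$.

Similarly, if an initial condition $h$ is bounded above, then by \eqref{E:shape} the supremum in \eqref{E:var} can locally be taken over a compact set. So it is attained, and $\fh_t(y;h)$ is jointly continuous for $t>0$. Maximizing $h(x)+\sL(x,0;y,t)$ over $x$ and $y$ in the two possible orders gives
\begin{equation}\label{E:argmax}
\argmax\fh_t(\cdot\,;h)=\bigcup_{x\in\argmax(h+\phi_t)}\argmax\sL(x,0;\cdot,t).
\end{equation}
By \eqref{E:comp}, we can restart $\fh$ at a time $a>0$, with initial condition $\fh_a$ and the independent landscape after time $a$. Under \eqref{E:hyp} every $\fh_a$ is bounded above. Thus $\fh$ is jointly continuous on $(0,\infty)\times\R$, and \eqref{E:argmax} applies to the restarted process, with $\phi_{a,t}$ in place of $\phi_t$.

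\subsection{Absolute continuity}

Below, $B$ is a Brownian motion on a compact interval $K$, started from $0$ at the left endpoint. The process $R=|W|$ is a two-sided Bessel-$3$ process, where $W:\R\to\R^3$ is a two-sided Brownian motion and $|\cdot|$ is the Euclidean norm. Both $B$ and $W$ have variance $2$ and are independent of $\sL$.

\begin{theorem}[Theorem 1.2, \cite{SV}]\label{T:SV}
Let $h$ be an initial condition that is bounded above, and let $t>0$. The law of $\fh_t(\cdot\,;h)-\fh_t(\min K;h)$ on $K$ is absolutely continuous with respect to that of $B$.
\end{theorem}

Restarting at time $t/2$ shows that this also holds for any $h_0$ satisfying \eqref{E:hyp}.

\begin{theorem}[\cite{Den,Imh}; see also Theorem 2.15, \cite{DSV}]\label{T:bessel}
Almost surely $B$ has a unique maximizer $Y$, which is interior to $K$. Given $Y$, the law of $B(Y+\cdot)-B(Y)$ on $K-Y$ is absolutely continuous with respect to the law of $-R$ on that interval.
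\end{theorem}

Finally, the Dvoretzky--Erd\H{o}s test \cite{DE} and time inversion show that almost surely, for every $\theta>0$,
\begin{equation}\label{E:DE}
R(x)\ge|x|^{1/2+\theta}\ \text{ for all small } |x|,\qquad R(x)\ge|x|^{1/2-\theta}\ \text{ for all large } |x|.
\end{equation}

\section{The gap process and a shift principle}\label{S:gap}

Let $k\ge2$ and $d=k-1$. Let $J_1,\dots,J_k\subset K$ be disjoint compact intervals, listed from left to right. We call them \textbf{windows}. For a continuous function $f$ on $K$ and $t\ge0$, set
\[
N^j_t(f)=\max_{J_j}\,(f+\phi_t),\qquad X_t(f)=\big(N^j_t(f)-N^1_t(f)\big)_{j=2,\dots,k}\in\R^{d}.
\]
The \textbf{gap process} $X(f)$ is continuous, and for $t>0$ it is locally H\"older-$\beta$ for all $\beta<1/3$.

Given $v=(v_2,\dots,v_k)\in\R^d$, put $v_1=0$. Let $\psi_v$ be the continuous function on $K$ that equals $v_j$ on $J_j$, is linear between consecutive windows, and is constant on the two remaining pieces. Then
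\begin{equation}\label{E:shift}
X_t(f-\psi_v)=X_t(f)-v.
\end{equation}
The next lemma lets us pass from a typical level of $X$ to the level $0$.

\begin{lemma}\label{L:shift}
Let $A$ be a measurable set of pairs $(f,\sL)$. Then $\P((B,\sL)\in A)>0$ if and only if, with positive probability, the set $\{v:(B-\psi_v,\sL)\in A\}$ has positive Lebesgue measure.
\end{lemma}

\begin{proof}
By Fubini's theorem, the second condition says that $\P((B-\psi_v,\sL)\in A)>0$ for a set of $v$ of positive measure. By the Cameron--Martin theorem, $B-\psi_v$ and $B$ have equivalent laws for every $v$.
\end{proof}

\section{The upper bound}\label{S:upper}

For $k=2,3,4$, call a set of times \textbf{$k$-small} if its dimension is at most $(4-k)/3$. Call it $5$-small if it is empty.

\begin{theorem}\label{T:upper}
Under \eqref{E:hyp}, almost surely $\sT_{\ge k}(h_0)$ is $k$-small for $k=2,3,4,5$.
\end{theorem}

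\begin{lemma}\label{L:upper}
Let $k\in\{2,3,4,5\}$ and let $f$ be continuous. Almost surely, the set $\{t>0:X_t(f)=v\}$ is $k$-small for almost every $v\in\R^d$.
\end{lemma}

\begin{proof}
It is enough to consider $t$ in a compact interval $I\subset(0,\infty)$. Fix $\beta<1/3$ and cut $I$ into $m$ equal pieces. Let $n_m(v)$ count the pieces on which $X$ takes the value $v$. The image of each piece has volume at most $Cm^{-d\beta}$, so $\int n_m(v)\,dv\le Cm^{1-d\beta}$. By Fatou's lemma, $\liminf_m m^{d\beta-1}n_m(v)<\infty$ for almost every $v$. If $d\le3$, the level set at such a $v$ has dimension at most $1-d\beta$, and we let $\beta\uparrow1/3$. If $d=4$, we take $\beta>1/4$ and find that $n_m(v)=0$ for some $m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:upper}]
By Lemma \ref{L:upper}, \eqref{E:shift} and Lemma \ref{L:shift}, the zero set of $X(B)$ in $(0,\infty)$ is almost surely $k$-small. By Theorem \ref{T:SV}, the same holds with $\fh_a|_K$ in place of $B$ and the landscape after time $a$ in place of $\sL$. That is, the set
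\begin{equation}\label{E:ties}
\Big\{t>a:\ \max_{J_1}\,(\fh_a+\phi_{a,t})=\dots=\max_{J_k}\,(\fh_a+\phi_{a,t})\Big\}
\end{equation}
is $k$-small. Almost surely this is true for all rational $a>0$ and all windows with rational endpoints.

Now suppose that $\fh_t$ has distinct maximizers $y_1,\dots,y_k$, and let $a<t$. By \eqref{E:argmax} there are maximizers $x_j$ of $\fh_a+\phi_{a,t}$ such that $y_j$ maximizes $\sL(x_j,a;\cdot,t)$. By Lemma \ref{L:local}(i), $x_j\to y_j$ as $a\uparrow t$. So the $x_j$ are distinct for some rational $a$, and $t$ belongs to one of the countably many sets \eqref{E:ties}.
\end{proof}

\section{The lower bound}\label{S:lower}

\begin{theorem}\label{T:lower}
Assume \eqref{E:hyp} and let $k\in\{2,3\}$. Almost surely, $\dim(\sT_{\ge k}(h_0)\cap I)\ge(4-k)/3$ for every nondegenerate compact interval $I\subset(0,\infty)$.
\end{theorem}

Throughout this section we fix $k\in\{2,3\}$ and $0<\ga<(4-k)/3=1-d/3$. It suffices to prove the lower bound $\ga$.

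\subsection{Typical level sets}

We first prove a counterpart to Lemma \ref{L:upper}.

\begin{prop}\label{P:level}
Let $f$ be continuous. Almost surely, for every $\tau>0$, we have
\[
\dim\{t\in(0,\tau):X_t(f)=v\}\ge\ga
\]
for a set of $v\in\R^d$ of positive Lebesgue measure.
\end{prop}

The probabilistic input is the following estimate, proved in Section \ref{S:anti}.

\begin{prop}\label{P:anti}
There is an absolute constant $L_0\ge1$ with the following property. Let $L\ge L_0$, let $y_1,\dots,y_k\in\R$ be at mutual distance at least $8L$, and let $g_j\le0$ be a continuous function on $I_j=[y_j-L,y_j+L]$. Set
\[
Z_j=\max_{x,y\in I_j}\;g_j(x)+\sL(x,0;y,1).
\]
Let $G$ be the event that for every $j$, we have $Z_j>-L$ and all geodesics from $I_j\times\{0\}$ to $I_j\times\{1\}$ stay in $U_j=(y_j-4L,y_j+4L)$. Then for all $\ep>0$,
\[
\P\big(G\text{ and }|Z_j-Z_1|<\ep\text{ for }j=2,\dots,k\big)\le(L^{17}\ep)^{d}.
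\]
\end{prop}

We combine it with a deterministic criterion.

\begin{lemma}\label{L:capacity}
Let $I$ be a compact interval, $X:I\to\R^d$ a continuous function, and $E\subset I$ a set of Lebesgue measure $|E|>0$. Suppose that $\liminf_{\ep\to0}e(\ep)<\infty$, where
\[
e(\ep)=\ep^{-d}\int_E\int_E\frac{\indic(\|X_t-X_r\|<\ep)}{|t-r|^{\ga}}\,dt\,dr.
\]
Then $\dim X^{-1}(v)\ge\ga$ for a set of $v$ of positive measure.
\end{lemma}

\begin{proof}
For a finite measure $\mu$, let $\mathcal E(\mu)=\iint|t-r|^{-\ga}d\mu(t)\,d\mu(r)$. For compact $A\subset I$, let $\Capa A$ be the supremum of $\mu(A)^2/\mathcal E(\mu)$ over nonzero finite measures on $A$, with $\Capa\emptyset=0$. Sets of positive capacity have dimension at least $\ga$ \cite[Chapter 8]{Mat}. Capacity is continuous along decreasing sequences of compact sets, by weak compactness and lower semicontinuity of $\mathcal E$.

Let $\mu_v$ be $\ep^{-d}$ times Lebesgue measure on $\{t\in E:\|X_t-v\|<\ep/2\}$. By Fubini's theorem, $\int\mu_v(I)\,dv=|E|$ and $\int\mathcal E(\mu_v)\,dv\le e(\ep)$. Also $\mu_v(I)^2\le\mathcal E(\mu_v)\Capa A_{v,\ep}$, where $A_{v,\ep}=\{t\in I:\|X_t-v\|\le\ep\}$. The Cauchy--Schwarz inequality gives
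\[
|E|^2\le e(\ep)\int\Capa A_{v,\ep}\,dv.
\]
For $\ep\le1$ the integrand is bounded and vanishes off a fixed bounded set. It decreases to $\Capa X^{-1}(v)$ as $\ep\downarrow0$. Hence $\int\Capa X^{-1}(v)\,dv>0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:level}]
Let $H^j_t=\fh_t(\cdot\,;f|_{J_j})$, so that $N^j_t=\max H^j_t$, and let $Y^j_t$ be the leftmost maximizer of $H^j_t$. By \eqref{E:argmax} and Lemma \ref{L:local}(i), $Y^j_t$ approaches $J_j$ as $t\to0$. So $Y^1_t,\dots,Y^k_t$ are distinct for all small $t$.

Choose $\eta>0$ with $\ga+d(1/3+17\eta)<1$. For $t,s\in(0,1)$, take the landscape between times $t$ and $t+s$ and rescale it to the time interval $[0,1]$. Define $Z_j$ and $G$ for this landscape as in Proposition \ref{P:anti}, using
\[
L=s^{-\eta},\qquad y_j=s^{-2/3}Y^j_t,\qquad g_j(x)=s^{-1/3}\big(H^j_t(s^{2/3}x)-N^j_t\big).
\]
Call $(t,s)$ \textbf{good} if $L\ge L_0$, the $y_j$ are at mutual distance at least $8L$, the event $G$ occurs, and $N^j_{t+s}-N^j_t=s^{1/3}Z_j$ for all $j$. The $y_j$ and $g_j$ depend only on the landscape up to time $t$. Conditioning on it, Proposition \ref{P:anti} yields
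\begin{equation}\label{E:increment}
\P\big((t,s)\text{ is good and }\|X_{t+s}-X_t\|<\ep\big)\le\big(s^{-1/3-17\eta}\ep\big)^d.
\end{equation}

We claim that for fixed $t$, almost surely on the event that the $Y^j_t$ are distinct, $(t,s)$ is good for all small $s$. The conditions on $L$ and the $y_j$ are clear, since $1\ll L\ll s^{-2/3}$. For the others we fix $j$ and drop it from the notation. By \eqref{E:shape}, $H_t$ tends to $-\infty$ parabolically. Apply Theorems \ref{T:SV} and \ref{T:bessel} and \eqref{E:DE} on the intervals $[-m,m]$, $m\in\mathbb N$. They show that almost surely $Y_t$ is the only maximizer of $H_t$, and that
\begin{equation}\label{E:sharp}
N_t-H_t(z)\ge|z-Y_t|^{1/2+o(1)}\qquad\text{as } z\to Y_t.
\end{equation}
Let $(z,y)$ attain the maximum in $N_{t+s}=\max_{z,y}H_t(z)+\sL(z,t;y,t+s)$. Comparing with the choice $z=Y_t$ gives
\[
N_{t+s}-N_t\ge\phi_{t,t+s}(Y_t),\qquad N_t-H_t(z)\le\phi_{t,t+s}(z)-\phi_{t,t+s}(Y_t).
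\]
Let $s\to0$. By Lemma \ref{L:local}(i) and the parabolic decay, the second inequality keeps $z$ bounded. Both right sides are then at most $s^{1/3-o(1)}$ in absolute value. Hence $z\to Y_t$, and \eqref{E:sharp} gives $|z-Y_t|\le s^{2/3-o(1)}$. Lemma \ref{L:local}(i) gives the same bound on $|y-z|$. So for small $s$, both $z$ and $y$ lie within $Ls^{2/3}$ of $Y_t$, and therefore $N_{t+s}-N_t=s^{1/3}Z$ and $Z>-L$. Finally, Lemma \ref{L:local}(ii) keeps the relevant geodesics within $3Ls^{2/3}+s^{2/3-o(1)}<4Ls^{2/3}$ of $Y_t$. This proves the claim.

Now define
\[
e^*(\ep)=2\ep^{-d}\int_0^1\int_0^1\indic\big((t,s)\text{ is good and }\|X_{t+s}-X_t\|<\ep\big)\,s^{-\ga}\,ds\,dt.
\]
By \eqref{E:increment} and the choice of $\eta$, $\E e^*(\ep)$ is bounded in $\ep$. So $\liminf_{\ep\to0}e^*(\ep)<\infty$ almost surely, by Fatou's lemma. Let $E_m$ be the set of $t\in(0,1)$ such that $(t,s)$ is good for almost every $s<1/m$. By the claim and Fubini's theorem, almost surely $\bigcup_mE_m$ contains almost every sufficiently small $t$. For any $\tau>0$ we can thus find $m$ and a compact interval $I\subset(0,\tau)$ of length less than $1/m$ such that $E=E_m\cap I$ has positive measure. For this set $e(\ep)\le e^*(\ep)$, and Lemma \ref{L:capacity} applies.
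\end{proof}

\subsection{The Bessel initial condition and a zero-one law}

We next turn large level sets into times with $k$ global maximizers.

\begin{lemma}\label{L:positive}
With positive probability, $\dim\sT_{\ge k}(-R)\ge\ga$.
\end{lemma}

\begin{proof}
For a continuous function $f$ on a compact interval, call $(f,\sL)$ \textbf{successful} if there is $\tau>0$ such that
\begin{enumerate}[label=(\alph*)]
\item for every $t\in[0,\tau]$, neither endpoint of the interval maximizes $f+\phi_t$, and
\item $\dim(\sT_{\ge k}(f)\cap(0,\tau))\ge\ga$.
\end{enumerate}

Take $K=[0,2k+1]$ and $J_j=[2j-1,2j]$. With positive probability, the following holds at $t=0$:
\begin{equation}\label{E:peaks}
3<N^j_t(B)<4\ \text{ for all } j,\qquad B+\phi_t<1\ \text{ on the closure of } K\setminus\textstyle\bigcup_jJ_j.
\end{equation}
On this event choose $\tau>0$ so that for all $t\in(0,\tau]$, \eqref{E:peaks} still holds and the maximizers of $\sL(x,0;\cdot,t)$ lie within $1/3$ of $x$ for all $x\in K$.

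Suppose that $S=\{t\in(0,\tau):X_t(B)=v\}$ has dimension at least $\ga$. Then $S$ is nonempty, so $\|v\|<1$ and $|\psi_v|<1$. For $t\le\tau$, the function $B-\psi_v+\phi_t$ exceeds $3$ somewhere in $J_1$ and is less than $2$ off the windows. This gives (a) for $B-\psi_v$. For $t\in S$ the same function attains its maximum in every window, by \eqref{E:shift}. The windows are at distance at least $1$ from each other, so \eqref{E:argmax} shows that $S\subset\sT_{\ge k}(B-\psi_v)$. This gives (b). By Proposition \ref{P:level} such $v$ form a set of positive measure. So by Lemma \ref{L:shift}, $(B,\sL)$ is successful with positive probability.

Success is unaffected by adding a constant to $f$, or by translating $f$ and $\sL$ together. By Theorem \ref{T:bessel}, there is therefore a deterministic interval $[a,b]$ with $a<0<b$ such that $(-R|_{[a,b]},\sL)$ is successful with positive probability. Condition on a successful value of this pair, and let
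\[
w(x)=\max_{t\in[0,\tau]}\Big(\phi_t(x)-\max_{[a,b]}\,(-R+\phi_t)\Big).
\]
The function $w$ is continuous and grows at most like $|x|^{1/4}$. By (a), $R>w$ at $a$ and at $b$.

With positive conditional probability, $R>w$ everywhere off $[a,b]$. Indeed, by \eqref{E:DE} this holds off $(-m,m)$ with positive probability for some large $m$. Given $R$ off $(-m,m)$ as well, its restrictions to $[-m,a]$ and $[b,m]$ are independent Bessel bridges, which have full support among positive continuous paths with the given endpoints.

When $R>w$ off $[a,b]$, the function $-R+\phi_t$ has the same maximizers on $\R$ as on $[a,b]$ for all $t\le\tau$. The lemma now follows from \eqref{E:argmax} and (b).
\end{proof}

For an initial condition $h$, let $D(h)=\lim_{\delta\downarrow0}\dim(\sT_{\ge k}(h)\cap(0,\delta))$.

\begin{prop}\label{P:zero-one}
For Brownian motion $B$ on any compact interval, $D(B)\ge\ga$ almost surely.
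\end{prop}

\begin{proof}
First, almost surely
\begin{equation}\label{E:germ}
D(-R)=D(-R|_{[a,b]})\qquad\text{for all } a<0<b.
\end{equation}
To see this, use \eqref{E:DE} to find a random $c>0$ with $R(x)\ge3c(1+|x|)^{1/4}$ off $[a,b]$. For small $t$, Lemma \ref{L:local}(i) gives $|\phi_t(x)|\le c(1+|x|)^{1/4}$ for all $x$. Then $-R+\phi_t$ is at most $-2c$ off $[a,b]$ and at least $-c$ at $0$, so \eqref{E:germ} follows from \eqref{E:argmax}.

By scale invariance of $R$ and $\sL$, the law of $\dim(\sT_{\ge k}(-R)\cap(0,\delta))$ does not depend on $\delta$. This quantity is monotone in $\delta$, so almost surely it is constant in $\delta$. Thus $D(-R)=\dim\sT_{\ge k}(-R)$, and $\P(D(-R)\ge\ga)>0$ by Lemma \ref{L:positive}.

Let $\mathcal A_n$ be the $\sigma$-algebra generated by the increments of $W$ within each of the intervals $\pm[2^{-n-1},2^{-n}]$, and by the restriction of $\sL$ to the time interval $[2^{-n-1},2^{-n}]$. These $\sigma$-algebras are independent. By \eqref{E:comp} and continuity, $\mathcal A_m,\mathcal A_{m+1},\dots$ together determine $R$ on $[-2^{-m},2^{-m}]$ and $\sL$ on the time interval $[0,2^{-m}]$. So by \eqref{E:germ} they determine $D(-R)$, for every $m$. Kolmogorov's zero-one law now gives $D(-R)\ge\ga$ almost surely. By \eqref{E:germ} and Theorem \ref{T:bessel}, the same is true of $D(B)$.
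\end{proof}

\begin{proof}[Proof of Theorem \ref{T:lower}]
For rational $a>0$ and $m\in\mathbb N$, let $\fh^{a,m}_t$, $t>a$, be the KPZ fixed point restarted at time $a$ from $\fh_a|_{[-m,m]}$. By Theorem \ref{T:SV} and Proposition \ref{P:zero-one}, the following holds almost surely for all such $a,m$ and all $b>a$: the set of $t\in(a,b)$ at which $\fh^{a,m}_t$ has at least $k$ maximizers has dimension at least $\ga$.

Now take any $I$. The sets
\[
F_n=\{t\in I:\fh_t\text{ has a maximizer in }[-n,n]\},\qquad n\in\mathbb N,
\]
are closed because $\fh$ is jointly continuous, and they cover $I$ by \eqref{E:hyp}. By the Baire category theorem, some $F_n$ contains an interval $(a,b)$ with $a$ rational. By \eqref{E:argmax} and Lemma \ref{L:local}(i), there is an $m$ such that $\fh_a+\phi_{a,t}$ has a maximizer in $[-m,m]$ for every $t\in(a,b)$. For these $t$, \eqref{E:argmax} shows that every maximizer of $\fh^{a,m}_t$ is a maximizer of $\fh_t$. Hence $\dim(\sT_{\ge k}(h_0)\cap I)\ge\ga$.
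\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
Part 2 is contained in Theorem \ref{T:upper}. For $k=2,3$, Theorems \ref{T:upper} and \ref{T:lower} show that $\sT_{\ge k}(h_0)\cap I$ has dimension $(4-k)/3$, while $\sT_{\ge k+1}(h_0)$ has strictly smaller dimension. Removing the second set from the first gives part 1.
\end{proof}

\section{The proof of Proposition \ref{P:anti}}\label{S:anti}

We approximate $\sL$ by Brownian last passage percolation. Let $B_0,\dots,B_n$ be independent standard two-sided Brownian motions. A \textbf{path} from $x$ to $y$ is a sequence $u=(u_0\le\dots\le u_{n+1})$ with $u_0=2xn^{-1/3}$ and $u_{n+1}=1+2yn^{-1/3}$. Its \textbf{weight} is
\[
w_n(u)=n^{1/6}\Big(\sum_{i=0}^n\big(B_i(u_{i+1})-B_i(u_i)\big)-2\sqrt n-2(y-x)n^{1/6}\Big).
\]
Let $\sL_n(x,y)$ be the largest weight of a path from $x$ to $y$. A path is \textbf{confined} to an interval $U$ if $[u_i,u_{i+1})\subset i/n+2n^{-1/3}U$ for every $i$.

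\begin{theorem}[from Theorems 1.5, 1.7 and 1.8, \cite{DOV}]\label{T:BLPP}
These models can be coupled with $\sL$ so that almost surely, along a fixed subsequence of $n$, the following hold.
\begin{enumerate}[label=(\roman*)]
\item $\sL_n(x,y)\to\sL(x,0;y,1)$ uniformly on compact sets.
\item For rational $x,y$, the geodesic from $(x,0)$ to $(y,1)$ is unique and is the uniform limit of rescaled optimal paths from $x$ to $y$. In particular, if it stays in an open interval $U$, then these paths are confined to $U$ for large $n$.
\end{enumerate}
\end{theorem}

The density bound comes from the next two lemmas.

\begin{lemma}\label{L:concave}
Let $Z$ be the supremum of countably many jointly Gaussian variables, with arbitrary means. If $L>0$ and $\P(Z\le-2L)\ge e^{-\lambda}$, then
\[
\P(a<Z\le b)\le\lambda(b-a)/L\qquad\text{for all } -L\le a<b.
\]
\end{lemma}

\begin{proof}
Let $F$ be the distribution function of $Z$. If there are finitely many variables, write them as affine functions of a standard Gaussian vector $\omega$. Then $Z$ is convex in $\omega$, so $\indic(Z(\omega)\le a)e^{-|\omega|^2/2}$ is log-concave in $(\omega,a)$. By Pr\'ekopa's theorem \cite{Pre} that marginals of log-concave functions are log-concave, so is $F$. The countable case follows by taking a decreasing limit. Since $F\le1$, concavity of $\log F$ gives
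\[
\frac{F(b)-F(a)}{b-a}\le\frac{\log F(b)-\log F(a)}{b-a}\le\frac{\log F(a)-\log F(-2L)}{a+2L}\le\frac\lambda L.\qedhere
\]
\end{proof}

\begin{lemma}\label{L:square}
For all large $L$ and every axis-parallel closed square $Q\subset\R^2$ of side at most $2L^{-6}$,
\[
\P\Big(\max_{(x,y)\in Q}\sL(x,0;y,1)<-2L\Big)>e^{-3L^3}.
\]
\end{lemma}

\begin{proof}
It suffices to prove this for the larger process $\sR$, and by stationarity we may take $Q=[0,2L^{-6}]^2$. By Proposition \ref{P:DOV}, $\max_Q\sR\le\sR(0,0)+2C_0L^{-2}$. So the probability is at least
\[
\P(\sR(0,0)<-3L)-\P(C_0>L^3/2).
\]
The first term is $\exp(-(9/4+o(1))L^3)$ by \eqref{E:TW}. The second is $O(\exp(-c'L^{9/2}))$ for some $c'>0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:anti}]
Work in the coupling and along the subsequence of Theorem \ref{T:BLPP}. Let $Z^n_j$ be the supremum of $g_j(x)+w_n(u)$ over all $x,y\in I_j$ and all paths $u$ from $x$ to $y$ that are confined to $U_j$. The $U_j$ are disjoint, so different $j$ use increments of each $B_i$ on disjoint intervals. Hence $Z^n_1,\dots,Z^n_k$ are independent.

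On $G$ we have $Z^n_j\to Z_j$. Indeed, part (i) of Theorem \ref{T:BLPP} gives $\limsup Z^n_j\le Z_j$. Parts (i) and (ii) give $\liminf Z^n_j\ge g_j(x)+\sL(x,0;y,1)$ for all rational $x,y\in I_j$, and the supremum of the right side is $Z_j$ by continuity. By Fatou's lemma, the probability in the proposition is therefore at most
\begin{equation}\label{E:fatou}
\liminf_{n\to\infty}\P\big(Z^n_j>-L\text{ and }|Z^n_j-Z^n_1|<\ep\text{ for }j=2,\dots,k\big).
\end{equation}

Cut $I_j\times I_j$ into $\lceil L^7\rceil^2$ equal closed squares $Q$, each of side at most $2L^{-6}$. Then $Z^n_j=\max_QZ^n_Q$, where $Z^n_Q$ is the same supremum restricted to $(x,y)\in Q$. Each $Z^n_Q$ is the supremum of a Gaussian process that is continuous in $u$, so it is a supremum of countably many jointly Gaussian variables. Since $g_j\le0$, we have $Z^n_Q\le\max_Q\sL_n$. Thus Lemma \ref{L:square} and Theorem \ref{T:BLPP}(i) give $\P(Z^n_Q\le-2L)\ge e^{-3L^3}$ for all $Q$, once $n$ is large. By Lemma \ref{L:concave} and a union bound, for such $n$ and all $-L\le a<b$,
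\[
\P(a<Z^n_j\le b)\le3L^2\lceil L^7\rceil^2(b-a)\le\tfrac12L^{17}(b-a),
\]
provided $L_0$ is large enough. Given $Z^n_1$, the event in \eqref{E:fatou} requires each of the $d$ independent variables $Z^n_2,\dots,Z^n_k$ to lie in a fixed subinterval of $(-L,\infty)$ of length at most $2\ep$. Its probability is therefore at most $(L^{17}\ep)^d$.
\end{proof}

\begin{thebibliography}{CHHM23}

\bibitem[BBD08]{BBD} J.~Baik, R.~Buckingham, and J.~DiFranco. Asymptotics of Tracy--Widom distributions and the total integral of a Painlev\'e II function. \emph{Comm. Math. Phys.}, 280:463--497, 2008.

\bibitem[Ber72]{Ber} S.~M. Berman. Gaussian sample functions: uniform dimension and H\"older conditions nowhere. \emph{Nagoya Math. J.}, 46:63--86, 1972.

\bibitem[BKM24]{BKM} J.~Baslingker, M.~Krishnapur, and M.~Madiman. Log-concavity in one-dimensional Coulomb gases and related ensembles. arXiv:2412.15116, 2024.

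\bibitem[Bor74]{Bor} C.~Borell. Convex measures on locally convex spaces. \emph{Ark. Mat.}, 12:239--252, 1974.

\bibitem[CH14]{CH} I.~Corwin and A.~Hammond. Brownian Gibbs property for Airy line ensembles. \emph{Invent. Math.}, 195:441--508, 2014.

\bibitem[CHHM23]{CHHM} I.~Corwin, A.~Hammond, M.~Hegde, and K.~Matetski. Exceptional times when the KPZ fixed point violates Johansson's conjecture on maximizer uniqueness. \emph{Electron. J. Probab.}, 28, Paper No.~11, 2023.

\bibitem[Dau22]{Dau} D.~Dauvergne. Non-uniqueness times for the maximizer of the KPZ fixed point. arXiv:2202.01700, 2022.

\bibitem[DE51]{DE} A.~Dvoretzky and P.~Erd\H{o}s. Some problems on random walk in space. In \emph{Proc. Second Berkeley Symposium on Mathematical Statistics and Probability}, pages 353--367, 1951.

\bibitem[Den84]{Den} I.~V. Denisov. A random walk and a Wiener process near a maximum. \emph{Theory Probab. Appl.}, 28:821--824, 1984.

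\bibitem[DOV22]{DOV} D.~Dauvergne, J.~Ortmann, and B.~Vir\'ag. The directed landscape. \emph{Acta Math.}, 229:201--285, 2022.

\bibitem[DSV22]{DSV} D.~Dauvergne, S.~Sarkar, and B.~Vir\'ag. Three-halves variation of geodesics in the directed landscape. \emph{Ann. Probab.}, 50:1947--1985, 2022.

\bibitem[FQR13]{FQR} G.~Moreno Flores, J.~Quastel, and D.~Remenik. Endpoint distribution of directed polymers in $1+1$ dimensions. \emph{Comm. Math. Phys.}, 317:363--380, 2013.

\bibitem[HSD79]{HSD} J.~Hoffmann-J{\o}rgensen, L.~A. Shepp, and R.~M. Dudley. On the lower tail of Gaussian seminorms. \emph{Ann. Probab.}, 7:319--342, 1979.

\bibitem[Imh84]{Imh} J.-P. Imhof. Density factorizations for Brownian motion, meander and the three-dimensional Bessel process, and applications. \emph{J. Appl. Probab.}, 21:500--510, 1984.

\bibitem[Joh03]{Joh} K.~Johansson. Discrete polynuclear growth and determinantal processes. \emph{Comm. Math. Phys.}, 242:277--329, 2003.

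\bibitem[Kah85]{Kah} J.-P. Kahane. \emph{Some random series of functions}. Cambridge University Press, second edition, 1985.

\bibitem[Mat95]{Mat} P.~Mattila. \emph{Geometry of sets and measures in Euclidean spaces}. Cambridge University Press, 1995.

\bibitem[MQR21]{MQR} K.~Matetski, J.~Quastel, and D.~Remenik. The KPZ fixed point. \emph{Acta Math.}, 227:115--203, 2021.

\bibitem[NQR20]{NQR} M.~Nica, J.~Quastel, and D.~Remenik. One-sided reflected Brownian motions and the KPZ fixed point. \emph{Forum Math. Sigma}, 8:e63, 2020.

\bibitem[Pim14]{Pim} L.~Pimentel. On the location of the maximum of a continuous stochastic process. \emph{J. Appl. Probab.}, 51:152--161, 2014.

\bibitem[Pr\'e73]{Pre} A.~Pr\'ekopa. On logarithmic concave measures and functions. \emph{Acta Sci. Math. (Szeged)}, 34:335--343, 1973.

\bibitem[SV21]{SV} S.~Sarkar and B.~Vir\'ag. Brownian absolute continuity of the KPZ fixed point with arbitrary initial condition. \emph{Ann. Probab.}, 49:1718--1737, 2021.

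\end{thebibliography}

\end{document}
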